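\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\HH}{\mathcal H}
\newcommand{\PR}{\mathsf P}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}

\title{On the hierarchy of the partition relations $\omega_1\to(\omega_1,\alpha)^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The relation $\omega_1\to(\omega_1,\alpha)^2$ says that every graph on $\omega_1$ has an uncountable independent set or a clique of order type $\alpha$. It is provable for $\alpha=\omega+1$ and independent of ZFC for $\omega+2\le\alpha<\omega_1$. Assuming an inaccessible cardinal, we prove that no single countable instance implies all the others.

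More precisely, for every countable ordinal $\nu=\omega^{\omega^\zeta}$ with $\zeta\ge1$ there is a proper forcing extension in which the relation holds for $\nu$ and fails for $\nu+2$. These relations therefore form a hierarchy with uncountably many distinct levels.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the graphs on $\omega_1$ which have no uncountable independent set, and the order types of the cliques that such graphs must contain.

\begin{definition}
For a countable ordinal $\alpha$, we write $\PR(\alpha)$ for the relation $\omega_1\to(\omega_1,\alpha)^2$. It states that every graph on $\omega_1$ has an uncountable independent set or a clique of order type $\alpha$.
\end{definition}

The statement $\PR(\omega+1)$ is a theorem of ZFC. Beyond it, CH refutes $\PR(\omega+2)$, and PFA proves $\PR(\alpha)$ for all $\alpha<\omega_1$. The other hypotheses recalled in \S\ref{history} also decide all these instances in the same direction. This leaves open whether the hierarchy collapses: is there a countable $\alpha$ such that $\PR(\alpha)$ implies $\PR(\beta)$ for every countable $\beta$? We show that there is not.

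We fix $\nu=\omega^{\omega^\zeta}$ and add a graph with edges labelled by ordinals below $\nu$ and with no clique of type $\nu+2$. The labelling has a genericity property, called solidity, which rules out uncountable independent sets.

The first step is Theorem \ref{cliques}. It says that if the neighbourhoods of a graph hereditarily cover long intervals of labels, then the graph has a clique of type $\nu$. The second step is Theorem \ref{onestep}. It says that a graph with no such clique can be given an uncountable independent set by a proper forcing which weakens solidity only slightly. In \S\ref{iteration} we show that these losses remain under control in an iteration. The outcome is our main result, Theorem \ref{main}: relative to an inaccessible cardinal, $\PR(\nu)$ is consistent with the failure of $\PR(\nu+2)$. The strictness of the hierarchy is recorded in Corollary \ref{strict}.

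\section{Some facts about the relations $\PR(\alpha)$}\label{history}

Dushnik and Miller \cite{DM} proved $\PR(\omega)$, and Erd\H os and Rado \cite{ER} improved this to $\PR(\omega+1)$. The next instance fails under a variety of hypotheses.

\begin{theorem}
Each of the following refutes $\PR(\omega+2)$: CH (Hajnal \cite{Ha}); $\mathfrak b=\omega_1$ (Todor\v cevi\'c \cite{To89}); the existence of a Suslin tree (see Raghavan and Todor\v cevi\'c \cite{RT}); the stick principle (Chen, Garti and Weinert \cite{CGW}).
\end{theorem}

In the positive direction, all the instances were obtained at once.

\begin{theorem}[Todor\v cevi\'c \cite{To83,To89}]
It is consistent that $\PR(\alpha)$ holds for all $\alpha<\omega_1$, and this follows from PFA.
\end{theorem}

Raghavan and Todor\v cevi\'c \cite{RT} ask, for successor cardinals in general, under what circumstances the first unprovable instance holds and under what circumstances all instances hold. The closest published separation that we know of is due to Komj\'ath (\cite{Ko}, see also \cite{RT}). He showed that the rectangular relation $\omega_1\to(\omega_1,(\omega:2))^2$ does not imply $\PR(\omega+2)$.

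Several of our tools come from earlier work. Finding a countable clique in a ccc extension and returning to the ground model by absoluteness is the method of Baumgartner and Hajnal \cite{BH}, and Lemma \ref{BH} is essentially theirs. The forcing in Lemma \ref{ground} is a labelled version of the usual way of adding a counterexample to $\PR(\omega+2)$ with finite conditions. The forcing in \S\ref{independent} is a variant of Todor\v cevi\'c's forcing with models as side conditions \cite{To89}. We iterate by the method of Neeman \cite{Ne}.

Our notion of solidity is a relative of Soukup's solid graphs \cite{So}, which go back to Abraham and Todor\v cevi\'c \cite{AT}. Erlebach \cite{Er} proved that Neeman iterations preserve solid graphs. The property that we need changes along the iteration, so we give the preservation argument in full.

\section{Solid labellings and their basic properties}

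\begin{notation}
(1) We fix $\nu=\omega^{\omega^\zeta}$, where $1\le\zeta<\omega_1$. The ordinals below $\nu$ are closed under ordinal addition and multiplication, and $\omega\cdot\nu=\nu$. The symbol $\infty$ is larger than every ordinal.

(2) A \emph{tuple} is a finite injective sequence of countable ordinals, often identified with its range. We write $u<v$ if all points of $u$ are smaller than all points of $v$. A set is \emph{below} $\delta$ if it is contained in $\delta$, and \emph{above} $\delta$ if it is disjoint from $\delta$. For a countable model $N$ we put $\delta_N=N\cap\omega_1$.

(3) In forcing, $q\le p$ means that $q$ is stronger. We often use the following standard consequence of the ccc: given conditions $r_\xi$ $(\xi<\omega_1)$, some condition forces that $r_\xi$ is in the generic filter for uncountably many $\xi$.
\end{notation}

\begin{definition}
A \emph{labelling} is a function $h:[\omega_1]^2\to\nu\cup\{\infty\}$ such that for all $y<\beta$, all but finitely many $x<y$ satisfy
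\begin{equation}\label{rule}
h(x,y)<\infty\ \text{ and }\ h(x,\beta)<\infty\quad\Longrightarrow\quad h(x,\beta)<h(y,\beta).
\end{equation}
The graph $G_h$ consists of the pairs whose label is not $\infty$.
\end{definition}

\begin{claim}\label{nocliques}
If $h$ is a labelling, then $G_h$ has no clique of type $\nu+2$.
\end{claim}

\begin{proof}
Let $A\cup\{\beta\}$ be a clique with $A\subseteq\beta$. For $y\in A$ we show, by induction on $\xi=h(y,\beta)$, that $\otp(A\cap y)<\omega\cdot(\xi+1)$. If this fails, infinitely many $x\in A\cap y$ have $\otp(A\cap x)\ge\omega\cdot\xi$. By the induction hypothesis they all have $h(x,\beta)\ge\xi$, contrary to \eqref{rule}. Hence $\otp(A)\le\omega\cdot\nu=\nu$.
\end{proof}

We next describe the finite patterns of labels which \eqref{rule} allows.

\begin{definition}\label{demand}
Let $h$ be a labelling and let $\bar w=\langle w_i:i<n\rangle$ be a sequence of nonzero ordinals below $\nu$. For $e\subseteq n$ put $\|e\|=\max\{w_i:i\in e\}$, with $\|\emptyset\|=0$. A \emph{demand} for $\bar w$ is a function $D$ on a finite subset of $\omega_1$, with values $D(\beta)=(e_\beta,\sigma_\beta,\tau_\beta)$, such that:
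\begin{enumerate}
\item $e_\beta\subseteq n$ and $\sigma_\beta+\|e_\beta\|\le\tau_\beta<\nu$;
\item if $\beta'<\beta$ are in $\dom D$ and $e_{\beta'}\cap e_\beta\ne\emptyset$, then $h(\beta',\beta)\ge\tau_\beta$.
\end{enumerate}
We add a superscript $D$ when needed, and we say that $D$ is above $\delta$ if its domain is. An $n$-tuple $a$ \emph{meets} $D$ if $a<\dom D$ and, for all $\beta\in\dom D$ and $i<n$,
\[
h(a(i),\beta)\in[\sigma_\beta,\tau_\beta)\ \text{ if }i\in e_\beta,\qquad h(a(i),\beta)=\infty\ \text{ if }i\notin e_\beta.
\]
The demand is \emph{$\lambda$-wide} if $\sigma_\beta+\|e_\beta\|\cdot\lambda\le\tau_\beta$ for all $\beta\in\dom D$. Given $b:\omega_1\to\nu$, it is \emph{$b$-high} if $\sigma_\beta\ge b(\beta)$ for all $\beta\in\dom D$.
\end{definition}

To \emph{pad} a demand using $b$ is to add finitely many new points $\beta$ to its domain, with values $(\emptyset,b(\beta),b(\beta))$. The result is again a demand. Padding preserves being $\lambda$-wide and being $b$-high.

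\begin{definition}
Let $w:\omega_1\to\nu\setminus\{0\}$ and $b:\omega_1\to\nu$.

(1) A \emph{$w$-family} is a sequence $\bar a=\langle a_x:x\in X\rangle$ of pairwise disjoint nonempty tuples of the same length, where $X\subseteq\omega_1$ is uncountable and $\bar w=w\circ a_x$ does not depend on $x$. A demand for $\bar a$ is a demand for this $\bar w$.

(2) A $w$-family $\langle a'_x:x\in Y\rangle$ \emph{refines} $\bar a$ if $Y\subseteq X$ and $a_x$ is an initial segment of $a'_x$ for all $x\in Y$.

(3) The labelling $h$ is \emph{$(w,b)$-solid} if for every $w$-family $\bar a$ there is $\delta<\omega_1$ such that every $b$-high demand for $\bar a$ above $\delta$ is met by some $a_x$ below $\delta$. When $b$ is constantly $0$ we say \emph{$w$-solid}.
\end{definition}

A demand for $\bar a$ is also a demand for any refinement $\bar a'$, and if $a'_x$ meets it then so does $a_x$.

\begin{observation}\label{noindep}
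If $h$ is $w$-solid for some $w$, then $G_h$ has no uncountable independent set.
\end{observation}

\begin{proof}
Let $X$ be uncountable. We may assume that $w$ has a constant value $m$ on $X$. Apply solidity to the family of tuples $\langle x\rangle$ for $x\in X$, and to the demand $\beta\mapsto(\{0\},0,m)$ for a large $\beta\in X$.
\end{proof}

\begin{lemma}\label{ground}
There is a ccc forcing of size $\aleph_1$ which adds a $w$-solid labelling, where $w$ is constantly $1$.
\end{lemma}

\begin{proof}
A condition $p$ consists of a finite $F^p\subseteq\omega_1$ and a function $h^p:[F^p]^2\to\nu\cup\{\infty\}$. We let $q\le p$ if $F^q\supseteq F^p$, $h^q\supseteq h^p$, and $h^q$ satisfies \eqref{rule} for all $x<y<\beta$ with $y,\beta\in F^p$ and $x\in F^q\setminus F^p$. Any ordinal can be added to a condition, with all new labels $\infty$. So the generic function is a labelling.

Suppose that $p$ and $q$ agree on $R=F^p\cap F^q$ and that $R<F^p\setminus R<F^q\setminus R$. A choice of labels for the missing pairs gives a common extension, provided that \eqref{rule} holds for $x\in F^p\setminus R$ and $y<\beta$ in $F^q\setminus R$. Choosing all of them to be $\infty$, we get the ccc from the $\Delta$-system lemma.

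Suppose that some condition forces a family to be a counterexample to solidity, and decides the length of its tuples. Below it choose, for each $\xi<\omega_1$, a condition $p_\xi$ which decides a tuple $g_\xi$ of the family above $\xi$, and a demand $D_\xi$ above $\xi$ that is met by no tuple of the family below $\xi$. We may assume that $g_\xi\cup\dom D_\xi\subseteq F^{p_\xi}$. Find $\xi<\eta$ such that $p_\xi$ and $p_\eta$ are as in the previous paragraph, $R\subseteq\xi$ and $F^{p_\xi}\subseteq\eta$.

Give the pair $\{g_\xi(i),\beta\}$ the label $\sigma^{D_\eta}_\beta$ whenever $\beta\in\dom D_\eta$ and $i\in e^{D_\eta}_\beta$. Give all other missing pairs the label $\infty$. By Definition \ref{demand}(2) this is a common extension. It forces that $g_\xi$ meets $D_\eta$, a contradiction.
\end{proof}

\section{Covering graphs and the existence of long cliques}\label{covering}

In this section we fix a labelling $h$, a function $w:\omega_1\to\nu\setminus\{0\}$ and a graph $H$ on $\omega_1$. Cliques and neighbours refer to $H$. Given a $w$-family $\bar a$ and $\mu<\nu$, we call indices $x<y$ \emph{$\mu$-apart} if $a_x<a_y$ and $h(u,v)\ge\mu$ for all $u\in a_x$ and $v\in a_y$.

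\begin{definition}\label{defcover}
The graph $H$ is \emph{$(w,b)$-covering} if the following holds for every $w$-family $\bar a=\langle a_x:x\in X\rangle$, every $\mu<\nu$ and every nonzero $\lambda<\nu$. There is a refinement $\bar a'=\langle a'_x:x\in Y\rangle$ which has, for every $\varepsilon<\omega_1$, an \emph{$\varepsilon$-cover}. By this we mean a pair $(t,E)$ such that:
\begin{enumerate}
\item $t\subseteq X$ is finite and above $\varepsilon$, and its points are pairwise $\mu$-apart in $\bar a$;
\item $E$ is a $\lambda$-wide demand for $\bar a'$ above $\varepsilon$, and $\sigma^E_\beta\ge\max(b(\beta),\mu)$ for all $\beta\in\dom E$;
\item if $y\in Y\cap\varepsilon$, and $a'_y$ is below $\varepsilon$ and meets $E$, then $y$ has a neighbour in $t$.
\end{enumerate}
\end{definition}

An $\varepsilon$-cover is also an $\varepsilon'$-cover for every $\varepsilon'<\varepsilon$. Our aim is the next theorem.

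\begin{theorem}\label{cliques}
If $h$ is $w$-solid and $H$ is $(w,0)$-covering, then $H$ has a clique of type $\nu$.
\end{theorem}

We build the clique in a ccc extension. The forcings involved use up some labels, and the function $b$ records which ones. Call $b:\omega_1\to\nu$ \emph{sound}, in a given model, if in that model $h$ is $(w,b)$-solid and $H$ is $(w,b)$-covering. The proof consists of three preliminary lemmas, the definition of a forcing, and two lemmas about that forcing.

\begin{lemma}\label{precaliber}
A forcing with precaliber $\aleph_1$ preserves the soundness of $b$.
\end{lemma}

\begin{proof}
Let $p$ force that $\langle\dot a_x:x\in\dot X\rangle$ is a $w$-family. Choose $p_\xi\le p$ deciding an index $x_\xi\ge\xi$ and its tuple $g_\xi$, which is above $\xi$. Pass to an uncountable set of $\xi$ on which the $p_\xi$ are centred and $x_\xi\mapsto g_\xi$ is a $w$-family.

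Suppose that $p$ forces the family to be a counterexample to solidity. Then we can also arrange that $p_\xi$ decides a $b$-high demand $E_\xi$ above $\xi$ that is met by no tuple of the family below $\xi$. Solidity in the ground model gives $\xi$ and $\eta$ such that $g_\xi$ is below $\eta$ and meets $E_\eta$. This contradicts the compatibility of $p_\xi$ and $p_\eta$.

For covering, fix $\mu$ and $\lambda$ and apply Definition \ref{defcover} to $x_\xi\mapsto g_\xi$, obtaining $\bar a'$ with index set $Y$. For each $\varepsilon$ take an $\varepsilon$-cover $(t,E)$, a point $y\in Y\setminus\varepsilon$, and a common extension $q_\varepsilon$ of the $p_\xi$ with $x_\xi\in t\cup\{y\}$. Some extension of $p$ forces $q_\varepsilon$ into the generic filter for uncountably many $\varepsilon$. It forces that $\bar a'\rest(Y\cap\dot X)$ is as required.
\end{proof}

By an \emph{indecomposable} ordinal we mean a power of $\omega$, including $1$. Every countable indecomposable $\gamma>1$ is the sum of a nondecreasing $\omega$-sequence of smaller indecomposable ordinals.

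\begin{lemma}\label{BH}
Assume $\mathfrak p>\omega_1$, and let $A$ be a well-ordered set of countable indecomposable type $\gamma$. There is an ultrafilter $U$ on $A$ such that for any $S_\xi\in U$ $(\xi<\omega_1)$, some $B\subseteq A$ of type $\gamma$ is contained in $S_\xi$ for uncountably many $\xi$.
\end{lemma}

\begin{proof}
We find $U$, by induction on $\gamma$, so that there is always a $B$ of type $\gamma$ with a nonempty final segment inside each $S_\xi$. This suffices, since $B$ has only countably many such segments and each has type $\gamma$. The case $\gamma=1$ is trivial.

Split $A$ into consecutive pieces $A_k$ of smaller nondecreasing indecomposable types, with ultrafilters $U_k$. Let $U$ be the limit of the $U_k$ along a nonprincipal ultrafilter on $\omega$. Given the $S_\xi$, let $K$ be an infinite set almost contained in each $K_\xi=\{k:S_\xi\cap A_k\in U_k\}$. For $k\in K$ let $B_k\subseteq A_k$ work for all $S_\xi$ with $k\in K_\xi$. As $\mathfrak b>\omega_1$, there are nonempty final segments $B'_k$ of $B_k$ such that each $S_\xi$ contains $B'_k$ for all but finitely many $k\in K$. Put $B=\bigcup_{k\in K}B'_k$.
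\end{proof}

\begin{definition}
Let $b$ be sound, let $\bar a=\langle a_x:x\in X\rangle$ be a $w$-family and let $\gamma<\nu$ be indecomposable. A \emph{$\gamma$-builder} for $(b,\bar a)$ consists of a ccc forcing $\bA$, names $\dot b$ and $\dot A$, and an ordinal $\delta<\omega_1$, such that:
\begin{itemize}
\item[(B1)] $\bA$ forces that $\dot b$ is sound and that $\dot A\subseteq X$ is a clique of type $\gamma$;
\item[(B2)] for every $\gamma$-wide $b$-high demand $D$ for $\bar a$ above $\delta$, some condition forces that $a_x$ meets $D$ for all $x\in\dot A$ and that $\dot b(\beta)\le\tau^D_\beta$ for all $\beta\in\dom D$.
\end{itemize}
The builder is \emph{extendible} if $\bA$ forces that $\dot A$ has uncountably many common neighbours in $X$.
\end{definition}

\begin{lemma}\label{extendible}
Let $b$ be sound. If $(b,\bar a)$ has a $\gamma$-builder for every $w$-family $\bar a$, then it has an extendible $\gamma$-builder for every $w$-family $\bar a$.
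\end{lemma}

\begin{proof}
Given $\bar a$, apply Definition \ref{defcover} with $\mu=0$ and $\lambda=\gamma$ to get a refinement $\bar a'$. Let $(\bA,\dot b,\dot A,\delta_0)$ be a $\gamma$-builder for $(b,\bar a')$. A finite support iteration of $\sigma$-centred forcings has precaliber $\aleph_1$. So by Lemma \ref{precaliber} we may assume that $\bA$ forces $\mathfrak p>\omega_1$.

Let $\dot U$ name an ultrafilter on $\dot A$ as in Lemma \ref{BH}. Let $\dot T$ name the set of $x\in X$ whose set of neighbours in $\dot A$ belongs to $\dot U$. By the ccc there is $\delta_1\ge\delta_0$ such that it is forced that $\dot A$ and all $a'_x$ for $x\in\dot A$ are below $\delta_1$, and that $\dot T$ is below $\delta_1$ if it is countable.

For uncountably many $\varepsilon\ge\delta_1$ choose $\varepsilon$-covers $(t_\varepsilon,E_\varepsilon)$ so that the sets $\dom E_\varepsilon$, listed increasingly, form a $w$-family. Here we pad $E_\varepsilon$ if its domain is empty. Let $\delta\ge\delta_1$ witness $(w,b)$-solidity for this family.

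Let $D$ be a $\gamma$-wide $b$-high demand for $\bar a$ above $\delta$. Apply solidity to the empty demand padded to $\dom D$. We get $\varepsilon$ such that $\dom E_\varepsilon<\dom D$ and all labels between these two sets are $\infty$. Then $D\cup E_\varepsilon$ is a $\gamma$-wide $b$-high demand for $\bar a'$ above $\delta_0$. Let $p$ be the condition given for it by (B2). It forces that every point of $\dot A$ has a neighbour in the finite set $t_\varepsilon$, and so that $t_\varepsilon\cap\dot T\neq\emptyset$. As $t_\varepsilon$ is above $\delta_1$, it forces that $\dot T$ is uncountable.

Restrict $\bA$ to the conditions which force $\dot T$ to be uncountable. Using Lemma \ref{BH}, replace $\dot A$ by a subset of type $\gamma$ with uncountably many common neighbours in $\dot T$. Together with $\dot b$ and $\delta$, this is an extendible $\gamma$-builder for $(b,\bar a)$.
\end{proof}

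We now join $\omega$ builders. The interval of labels in a demand is cut into consecutive pieces, one for each of them.

\begin{definition}\label{thread}
Let $b$ be sound and let $\bar a=\langle a_x:x\in X\rangle$ be a $w$-family. Let $\gamma=\sum_{k<\omega}\gamma_k$, where $\gamma_0\le\gamma_1\le\dots$ are indecomposable ordinals below $\nu$. Assume that in every ccc extension, all sound functions and $w$-families have extendible $\gamma_k$-builders for all $k$.

(1) Let $\bB_0$ be trivial, $b_0=b$ and $X_0=X$. In the extension by $\bB_k$, take an extendible $\gamma_k$-builder $(\bA_k,\dot b_{k+1},\dot A_k,\delta_k)$ for $(b_k,\bar a\rest X_k)$. Put $\bB_{k+1}=\bB_k*\dot\bA_k$, and let $X_{k+1}$ be the set of common neighbours of $A_k$ in $X_k$ which lie above $A_k$. By the ccc, fix $\delta<\omega_1$ which is forced to bound all the $\delta_k$.

(2) Suppose that $\gamma<\nu$. For a $\gamma$-wide demand $D$ for $\bar a$ and $\beta\in\dom D$ put
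\[
\sigma_{\beta,k}=\sigma_\beta+\|e_\beta\|\cdot(\gamma_0+\dots+\gamma_{k-1}),\qquad D^k(\beta)=(e_\beta,\sigma_{\beta,k},\sigma_{\beta,k+1}).
\]
Then $\sigma_{\beta,k}\le\tau_\beta$ for all $k$. Each $D^k$ is a $\gamma_k$-wide demand, and a tuple which meets $D^k$ meets $D$.

The forcing $\bA$ consists of the triples $(k,p,D)$ such that $p\in\bB_k$, $D$ is a $\gamma$-wide demand for $\bar a$ above $\delta$, and $p$ forces that $D^k$ is $\dot b_k$-high. We let $(l,q,E)\le(k,p,D)$ if $l\ge k$, $q\rest k\le p$, $E\supseteq D$, and $q$ forces that $a_x$ meets $D^j$ whenever $k\le j<l$ and $x\in\dot A_j$.
\end{definition}

\begin{lemma}\label{threadgeneric}
A generic filter $\Gamma$ for $\bA$ induces generic filters for all $\bB_k$. The set $A=\bigcup_kA_k$ is a clique of type $\gamma$. The formula $b^*(\beta)=\tau^D_\beta$, for $(k,p,D)\in\Gamma$ and $\beta\in\dom D$, defines a function on $\omega_1\setminus\delta$, which we extend by $0$ on $\delta$. Finally, $(\bA,\dot b^*,\dot A,\delta)$ satisfies \textup{(B2)}.
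\end{lemma}

\begin{proof}
Let $(k,p,D)$ be a condition. Apply (B2) for the $k$th builder to $D^k$. This gives $q\in\bB_{k+1}$ with $q\rest k=p$ which forces that $a_x$ meets $D^k$ for all $x\in\dot A_k$ and that $D^{k+1}$ is $\dot b_{k+1}$-high. So $(k+1,q,D)\le(k,p,D)$. We can also strengthen $p$ freely in $\bB_k$. This proves the first assertion, and the second follows from the choice of the sets $X_k$.

Any $\beta\ge\delta$ can be added to $\dom D$, by deciding $\dot b_k(\beta)$ and padding. So $b^*$ is defined everywhere. For a demand $D$ as in (B2), the required condition is $(0,\emptyset,D)$.
\end{proof}

\begin{lemma}\label{threadsound}
The forcing $\bA$ is ccc and forces that $\dot b^*$ is sound.
\end{lemma}

\begin{proof}
We begin with a reduction. Let $r_\xi=(k_\xi,p_\xi,D_\xi)$ be conditions and let $g_\xi$ be a tuple above $\xi$, possibly empty, for $\delta\le\xi<\omega_1$. Extending $r_\xi$, we may assume that $\xi\in\dom D_\xi$. Pass to an uncountable set of indices on which:
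\begin{itemize}
\item $k_\xi=k$ is constant, and a single $\mu<\nu$ bounds all $\tau^{D_\xi}_\beta$;
\item the sets $\dom D_\xi$ form a $\Delta$-system whose root $R$ lies below all the indices, and $D_\xi\rest R$ is constant;
\item the tuples $g_\xi$ have the same length;
\item letting $F_\xi=\dom D_\xi\setminus R$, and letting $a^*_\xi$ be $g_\xi$ followed by the remaining points of $F_\xi$, the $a^*_\xi$ form a $w$-family with $R<a^*_\xi<a^*_\eta$ for $\xi<\eta$.
\end{itemize}
As $\bB_k$ is ccc, it has a generic filter $\Gamma_k$ for which the set $J$ of remaining indices with $p_\xi\in\Gamma_k$ is uncountable. In $V[\Gamma_k]$ the function $b_k$ is sound. The definition of a demand gives the following.
\begin{itemize}
\item[$(\dagger)$] Let $u\subseteq J$ be finite. Suppose that $h(\beta',\beta)\ge\tau^{D_\eta}_\beta$ whenever $\xi<\eta$ are in $u$, $\beta'\in F_\xi$ and $\beta\in F_\eta$. Then $\bigcup_{\xi\in u}D_\xi$ is a demand, and for every sufficiently strong $p\in\Gamma_k$ the condition $(k,p,\bigcup_{\xi\in u}D_\xi)$ extends all $r_\xi$ with $\xi\in u$.
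\end{itemize}

\emph{The ccc.} Take the $g_\xi$ empty. By solidity in $V[\Gamma_k]$ there are $\xi<\eta$ in $J$ such that all labels between $F_\xi$ and $F_\eta$ are $\infty$. By $(\dagger)$, $r_\xi$ and $r_\eta$ are compatible.

\smallskip
\emph{Solidity.} Suppose that $r$ forces some family to be a counterexample. Choose $r_\xi\le r$ deciding a tuple $g_\xi$ of the family above $\xi$, and a $\dot b^*$-high demand $E_\xi$ above $\xi$ that is met by no tuple of the family below $\xi$. We may assume that $\dom E_\xi\subseteq\dom D_\xi$. Make the reduction. For $\eta\in J$ we have $\dom E_\eta\subseteq F_\eta$ and
\[
\sigma^{E_\eta}_\beta\ge\tau^{D_\eta}_\beta\ge b_k(\beta)\qquad(\beta\in\dom E_\eta).
\]
So $E_\eta$, padded to $F_\eta$ using $b_k$, is a $b_k$-high demand for $\langle a^*_\xi:\xi\in J\rangle$. If $\eta$ is large enough, it is met by some $a^*_\xi$ below $\eta$. For $\beta'\in F_\xi$ and $\beta\in F_\eta$, either $h(\beta',\beta)=\infty$, or $\beta\in\dom E_\eta$ and $h(\beta',\beta)\ge\sigma^{E_\eta}_\beta$. By $(\dagger)$, $r_\xi$ and $r_\eta$ are compatible. But $g_\xi$ is below $\eta$ and meets $E_\eta$, a contradiction.

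\smallskip
\emph{Covering.} Let $r$ force that $\langle\dot g_x:x\in\dot Z\rangle$ is a $w$-family, and let $\mu_0$ and $\lambda$ be given. Choose $r_\xi\le r$ deciding an index $x_\xi\in\dot Z\setminus\xi$ and its tuple $g_\xi$, which is above $\xi$. Make the reduction, with $\mu\ge\mu_0$ and with the $x_\xi$ increasing. In $V[\Gamma_k]$, apply $(w,b_k)$-covering with $\mu$ and $\lambda$ to the family $x_\xi\mapsto a^*_\xi$ $(\xi\in J)$. We obtain a refinement $\bar a'$ with index set $Y$, and we fix $\bB_k$-names for these.

Fix $\varepsilon<\omega_1$. Let $\delta'\ge\max(\delta,\varepsilon)$ witness $(w,b_k)$-solidity for $\bar a'\rest(Y\setminus\varepsilon)$, with $R\subseteq\delta'$. Take an $\varepsilon'$-cover $(t,E)$, where $\varepsilon'\ge\delta'$ is so large that $a^*_\eta$ is above $\delta'$ whenever $x_\eta\ge\varepsilon'$. By solidity there is $x_\xi\in Y\setminus\varepsilon$ such that $a^*_\xi$ is below $\delta'$ and has all labels $\infty$ to the tuples $a^*_\eta$ with $x_\eta\in t$. The points of $t$ are $\mu$-apart, so $(\dagger)$ applies to $u=\{\xi\}\cup\{\eta:x_\eta\in t\}$.

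Let $D$ be $\bigcup_{\eta\in u}D_\eta$, padded using $b_k$ so that its domain includes $\dom E$. For a sufficiently strong $p\in\Gamma_k$, the triple $r^\varepsilon=(k,p,D)$ is a condition below $r$, and $p$ forces what we have said about $x_\xi$ and $(t,E)$. The condition $r^\varepsilon$ forces that $t\cup\{x_\xi\}\subseteq\dot Z$ and that
\[
\dot b^*(\beta)\le\max(b_k(\beta),\mu)\le\sigma^E_\beta\qquad(\beta\in\dom E).
\]
Hence it forces that $Y\cap\dot Z\not\subseteq\varepsilon$, and that $\bar a'\rest(Y\cap\dot Z)$ has an $\varepsilon$-cover with respect to the given family, $\dot b^*$, $\mu_0$ and $\lambda$.

So in $V$ there is such a condition $r^\varepsilon\le r$ for every $\varepsilon$. Since $\bA$ is ccc, some extension of $r$ forces $r^\varepsilon$ into the generic filter for uncountably many $\varepsilon$. It forces that $\bar a'\rest(Y\cap\dot Z)$ is a refinement as required in Definition \ref{defcover}.
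\end{proof}

\begin{proof}[Proof of Theorem \ref{cliques}]
We show by induction on indecomposable $\gamma<\nu$ that, in every ccc extension, $(b,\bar a)$ has an extendible $\gamma$-builder for every sound $b$ and every $w$-family $\bar a$. By Lemma \ref{extendible} it is enough to find $\gamma$-builders.

For $\gamma=1$, let $\delta$ witness solidity for $\bar a$. Let the forcing choose one of the countably many $x$ with $a_x$ below $\delta$, put $A=\{x\}$, and keep $b$ unchanged. For $\gamma>1$, use Definition \ref{thread} and Lemmas \ref{threadgeneric} and \ref{threadsound}.

Now carry out Definition \ref{thread}(1) with $\gamma=\nu$, with $b=0$ and with any $w$-family. In the extension by the direct limit of the $\bB_k$, the set $\bigcup_kA_k$ is a clique of type $\nu$. Fix an enumeration of $\nu$ in type $\omega$. The existence of such a clique means that the tree of finite attempts to map $\nu$ increasingly onto a clique is ill-founded. This is absolute, so there is such a clique in the ground model.
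\end{proof}

\section{Adding an independent set while keeping solidity}\label{independent}

When we add an independent set, we have to increase $w$ at some points. To keep $w$ below $\nu$ at limit stages, we match every increase with a decrease of a second function.

\begin{definition}
A \emph{state} is a pair $(w,c)$, where $w:\omega_1\to\nu\setminus\{0\}$ and $c:\omega_1\to\omega_1$ is countable-to-one. For pairs of ordinals, let $(m,\xi)\sqsubseteq(m',\xi')$ if the pairs are equal, or if $m\le m'$ and $\xi'<\xi$. We write $(w,c)\preceq(w',c')$ if $(w(y),c(y))\sqsubseteq(w'(y),c'(y))$ for all but countably many $y$.
\end{definition}

\begin{claim}\label{bound}
Every nonempty $\preceq$-chain of at most $\aleph_1$ states has an upper bound.
\end{claim}

\begin{proof}
List the chain as $(w_i,c_i)$ for $i<\omega_1$, allowing repetitions. Choose strictly increasing $y_i<\omega_1$ such that for $y\ge y_i$ we have $c_i(y)\ge i$, and the pairs $(w_j(y),c_j(y))$ for $j\le i$ are pairwise $\sqsubseteq$-comparable. There is no infinite strictly $\sqsubseteq$-increasing sequence. So for $y\ge y_0$ we can let $(w(y),c(y))$ be the largest of the pairs $(w_i(y),c_i(y))$ with $y_i\le y$. Below $y_0$ use any values.

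If $y\ge y_0$ and $c(y)=\xi$, then $c_i(y)=\xi$ for some $i\le\xi$. So $c$ is countable-to-one, and $(w,c)$ is an upper bound.
\end{proof}

In the rest of the section we prove the following.

\begin{theorem}\label{onestep}
Let $(w,c)$ be a state, let $h$ be $w$-solid, and let $H$ be a graph on $\omega_1$ with no clique of type $\nu$. Then there is a proper forcing which adds an uncountable $H$-independent set and a state $(w',c')\succeq(w,c)$ such that $h$ is $w'$-solid in the extension.
\end{theorem}

By Theorem \ref{cliques}, $H$ is not $(w,0)$-covering. Fix $\bar a=\langle a_x:x\in X\rangle$, $\mu$ and $\lambda$ which witness this. Thus:
\begin{itemize}
\item[$(*)$] For every refinement $\langle a'_x:x\in Y\rangle$ of $\bar a$ there is $\varepsilon<\omega_1$ with the following property. If $(t,E)$ satisfies (1) and (2) of Definition \ref{defcover} with $b=0$, then there is $y\in Y\cap\varepsilon$ such that $a'_y$ meets $E$ and $y$ has no neighbour in $t$.
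\end{itemize}

\begin{definition}
A \emph{model} is a countable elementary submodel of $\HH(\omega_2)$ containing $\bar a$ and $c$. A \emph{block} is a quadruple $(N_0,N_1,x,N_2)$, where $N_0\in N_1\in N_2$ are models and $x\in X\cap(N_2\setminus N_1)$. We call $x$ the \emph{point} of the block, and say that the block \emph{marks} the interval $[\delta_{N_1},\delta_{N_2})$. An \emph{item} is a model or a block.

The forcing $\bQ$ consists of the finite sets $q$ of items such that:
\begin{enumerate}
\item the items can be listed so that each is an element of the first model of the next;
\item the points of the blocks of $q$ are $H$-independent and pairwise $\mu$-apart in $\bar a$.
\end{enumerate}
It is ordered by reverse inclusion.
\end{definition}

Since the tuples of $\bar a$ are pairwise disjoint, a block with point $x$ marks all of $a_x$.

\begin{lemma}\label{reflect}
Let $M\prec\HH(\chi)$ be countable and contain all the objects above, where $\chi$ is large. Let $q\in\bQ$ have $M\cap\HH(\omega_2)$ as an item. Let $\mathcal R\in M$ be a set of pairs $(r,g)$, with $r\in\bQ$ and $g$ an $n$-tuple, and suppose that $(q,g^*)\in\mathcal R$ with $g^*$ above $\delta_M$.

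Let $D$ be a demand above $\delta_M$ for some $\bar w$ such that $w_i\ge w(g^*(i))$ for all $i<n$, and $w_i\ge\mu+w(g^*(i))\cdot\lambda$ whenever $g^*(i)$ is marked by a block of $q$. Then there is $(r,g)\in\mathcal R\cap M$ such that $r$ is compatible with $q$ and $g$ meets $D$.
\end{lemma}

\begin{proof}
Let $t$ be the set of points of the blocks in $q\setminus M$. The ordinals $\delta_N$, for the models $N$ occurring in $q\setminus M$, cut $\omega_1\setminus\delta_M$ into intervals. List increasingly those intervals which meet $t\cup g^*$, and describe their contents by $z^*_0,\dots,z^*_{l-1}$ as follows. For an unmarked interval, $z^*_j$ is the part of $g^*$ in it. For an interval marked by a block with point $x$, put $z^*_j=(x,a')$, where $a'$ is $a_x$ followed by the remaining points of $g^*$ in the interval.

Let $\mathcal F$ be the set of sequences $\langle z_j:j<l\rangle$ for which there is $(r,g)\in\mathcal R$ such that:
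\begin{itemize}
\item each $z_j$ has the same form as $z^*_j$, and its tuple has the same length and the same values of $w$;
\item if $z_j=(x,a')$, then $a_x$ is an initial segment of $a'$;
\item $r\supseteq q\cap M$, and the points of the blocks in $r\setminus(q\cap M)$ are exactly these $x$;
\item $g$ is read off from the $z_j$ by the same rule as $g^*$ from the $z^*_j$.
\end{itemize}
Then $\mathcal F\in M\cap\HH(\omega_2)$, so $\mathcal F$ belongs to every model occurring in $q\setminus M$.

Put $\mathcal F_l=\mathcal F$. For $j<l$ let $\mathcal F_j$ be the set of $s$ such that for every $\xi<\omega_1$ there is $z$, with all its ordinals at least $\xi$, for which $s^\frown z\in\mathcal F_{j+1}$. For each $j$, some model in $q\setminus M$ contains $z^*_0,\dots,z^*_{j-1}$ and no ordinal of $z^*_j$. By elementarity and downward induction, $\langle z^*_i:i<j\rangle\in\mathcal F_j$. In particular $\emptyset\in\mathcal F_0$.

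We choose $z_j\in M$ by recursion, keeping $s=\langle z_i:i<j\rangle$ in $\mathcal F_j$. Let $D_j$ be obtained from $D$ by restricting each $e_\beta$ to the coordinates of $g^*$ in the $j$th interval, renumbered as coordinates of the tuple of $z^*_j$.

Suppose that the interval is unmarked. Among the $z$ with $s^\frown z\in\mathcal F_{j+1}$ there is a $w$-family which belongs to $M$, and $D_j$ is a demand for it. By solidity and elementarity, one of its members $z_j\in M$ meets $D_j$.

Suppose that the interval is marked. Among the pairs $z=(x,a')$ with $s^\frown z\in\mathcal F_{j+1}$ there is a refinement of $\bar a$ which belongs to $M$. Define a demand $E$ for it on $\dom D\cup\bigcup_{x\in t}a_x$. If $D_j(\beta)=(e,\sigma,\tau)$ with $e\ne\emptyset$, let $E(\beta)=(e,\sigma+\mu,\tau)$. At all other points let $E(\beta)=(\emptyset,\mu,\mu)$. By the assumption on $\bar w$, the demand $E$ is $\lambda$-wide. By $(*)$ and elementarity, the refinement has a member $z_j=(y,a')\in M$ such that $a'$ meets $E$ and $y$ has no neighbour in $t$. It follows that $a'$ meets $D_j$ and that $y$ is $\mu$-apart from every point of $t$.

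Finally, let $(r,g)\in M$ witness that $\langle z_j:j<l\rangle\in\mathcal F$. Then $r\cup q$ is a condition and $g$ meets $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{onestep}]
Let $M$ be as in Lemma \ref{reflect}. If $p\in\bQ\cap M$, then $p\cup\{M\cap\HH(\omega_2)\}$ is a condition. It is $M$-generic by the case $n=0$ of the lemma, so $\bQ$ is proper. A condition consisting of $M\cap\HH(\omega_2)$ and a block above it forces that the set of points of the generic blocks is uncountable. This set is $H$-independent, and we force below such a condition.

Distinct generic blocks mark disjoint intervals and have distinct ordinals $\delta_{N_0}$. If $y$ is marked by a generic block $(N_0,N_1,x,N_2)$, put
\[
w'(y)=\mu+w(y)\cdot\lambda,\qquad c'(y)=\delta_{N_0}.
\]
Otherwise put $w'(y)=w(y)$ and $c'(y)=c(y)$. Then $(w',c')$ is a state. In the marked case $c(y)\ge\delta_{N_1}>c'(y)$, because $c\in N_1$ is countable-to-one and $y\notin N_1$. So $(w,c)\preceq(w',c')$.

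Suppose that $p$ forces some $w'$-family to be a counterexample to $w'$-solidity, and decides its sequence $\bar w$. Take $M$ containing $p$ and the name of the family. Extend $p\cup\{M\cap\HH(\omega_2)\}$ to a condition $q$ which decides a tuple $g^*$ of the family above $\delta_M$, and a demand $D$ above $\delta_M$ that is met by no tuple of the family below $\delta_M$. Apply Lemma \ref{reflect} to the set of $(r,g)$ such that $r$ forces $g$ to be in the family. This gives a contradiction.
\end{proof}

\section{Iterating the forcing}\label{iteration}

Assume that $h$ is as in Lemma \ref{ground} and that $\theta$ is the least inaccessible cardinal. Fix a well-order $\lhd$ of $\HH(\theta)$ and let $\mathfrak S=(\HH(\theta),\in,\lhd,h,\nu)$. Let $Z$ be the set of cardinals $\alpha<\theta$ of uncountable cofinality with $\HH(\alpha)\prec\mathfrak S$.

The \emph{transitive nodes} are the sets $\HH(\alpha)$ for $\alpha\in Z$, and the \emph{small nodes} are the countable elementary submodels of $\mathfrak S$. A \emph{side condition} is a finite set of nodes, closed under intersections, which can be listed so that each node is an element of the next.

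\begin{fact}[Neeman {\cite[\S2]{Ne}}]\label{side}
Let $s$ be a side condition and $N\in s$.
\begin{enumerate}
\item Let $t\in N$ be a side condition with $s\cap N\subseteq t$. Then the closure $u$ of $s\cup t$ under intersections is a side condition, and $u\cap N=t$. Every node in $u\setminus(s\cup t)$ is the intersection of a small node of $s$ with a transitive node of $t$. If $N$ is transitive, then $u=s\cup t$.
\item Let $N$ be small. A node of $s$ before $N$ lies outside $N$ exactly when it is in an interval $[N\cap W,W)$ of $s$, for some transitive node $W\in s\cap N$.
\end{enumerate}
\end{fact}

\begin{definition}
Let $\alpha\in Z\cup\{\theta\}$. Suppose that for each $\beta\in Z\cap\alpha$ we have $\bP_\beta$ and a $\bP_\beta$-name $\dot\bQ_\beta$ for a proper forcing, uniformly definable in $\mathfrak S$ from $\beta$. A condition in $\bP_\alpha$ is a pair $q=(s_q,f_q)$ such that:
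\begin{enumerate}
\item $s_q\in\HH(\alpha)$ is a side condition, and $f_q$ is a function whose domain is a set of $\beta\in Z$ with $\HH(\beta)\in s_q$;
\item $f_q(\beta)$ is a $\bP_\beta$-name for a condition in $\dot\bQ_\beta$, and it belongs to the least transitive node above $\HH(\beta)$;
\item if $\beta\in\dom f_q$ and $\beta\in N$ for a small node $N\in s_q$, then $q\rest\beta=(s_q\cap\HH(\beta),f_q\rest\beta)$ forces that $f_q(\beta)$ is generic for $N[\dot\Gamma_\beta]$, where $\dot\Gamma_\beta$ names the generic filter of $\bP_\beta$.
\end{enumerate}
We let $r\le q$ if $s_r\supseteq s_q$, $\dom f_r\supseteq\dom f_q$, and $r\rest\beta$ forces $f_r(\beta)\le f_q(\beta)$ for all $\beta\in\dom f_q$. For $\beta\in\dom f_q$ put $\pi_\beta(q)=(q\rest\beta,f_q(\beta))$.
\end{definition}

In \cite{Ne} the iterands are chosen by a Laver function. This choice plays no role in the following basic properties.

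\begin{fact}[Neeman {\cite[\S6]{Ne}}]\label{basic}
Let $\alpha\in Z\cup\{\theta\}$ and $\beta\in Z\cap\alpha$.
\begin{enumerate}
\item The conditions $q$ with $\beta\in\dom f_q$ are dense in $\bP_\alpha$. A generic filter for $\bP_\alpha$ induces, through $\pi_\beta$, a generic filter for $\bP_\beta*\dot\bQ_\beta$. Also, $\bP_\alpha$ forces $|\beta|\le\aleph_1$.
\item If $M\in\HH(\alpha)$ is a small node, every condition in $\bP_\alpha\cap M$ has an extension $q$ with $M\in s_q$.
\item Every subset of $\omega_1$ added by $\bP_\theta$ is added by some $\bP_\gamma$ with $\gamma\in Z$.
\end{enumerate}
\end{fact}

We allow $\beta=0$ as an extra stage, with $\bP_0*\dot\bQ_0$ and $\pi_0$ trivial, and we regard $0$ as a member of every $\dom f_q$. The next lemma isolates the amalgamation behind Neeman's proof of properness.

\begin{lemma}\label{amalgam}
Let $q\in\bP_\alpha$, let $M\in s_q$ be small and let $\beta=\max(M\cap\dom f_q)$. Let $r\in\bP_\alpha\cap M$, with $s_q\cap M\subseteq s_r$ and $\beta\in\dom f_r$. If $\pi_\beta(r)$ and $\pi_\beta(q)$ are compatible, then so are $r$ and $q$.
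\end{lemma}

\begin{proof}
Let $(p,\dot v)$ extend $\pi_\beta(r)$ and $\pi_\beta(q)$, and let $u$ be the closure of $s_r\cup s_q$ under intersections. By Fact \ref{side}(1), $u$ is a side condition. Its part in $\HH(\beta)$ is generated by the corresponding parts of $s_r$ and $s_q$, and so it is contained in $s_p$. Hence $u\cup s_p$ is a side condition.

We define the second coordinate. If $N$ is small, $W$ is transitive and $\gamma\in Z\cap N\cap W$, then a condition in $\dot\bQ_\gamma$ is generic for $N[\dot\Gamma_\gamma]$ exactly when it is generic for $(N\cap W)[\dot\Gamma_\gamma]$. So we may use $f_p$ below $\beta$ and $\dot v$ at $\beta$. We may also use $f_q(\gamma)$ for $\gamma\in\dom f_q$ above $\beta$, because such a $\gamma$ is not in $M$ and so is in no small node of $s_r$ or $s_p$.

It remains to treat $\gamma\in\dom f_r$ above $\beta$. Here it is enough to consider the small nodes of $u$ which come after $\HH(\gamma)$ and before the next transitive node, if there is one. They form an $\in$-chain. Those in $M$ belong to $s_r$, so $f_r(\gamma)$ is generic for them. The others form a final segment of the chain. By Fact \ref{side}(2), the first of them is either $M$ or $M\cap W$ for a transitive node $W$ above $\HH(\gamma)$, and so it contains $f_r(\gamma)$. Using properness in each of these nodes in turn, we extend $f_r(\gamma)$ to a condition which is generic for all of them.
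\end{proof}

We now choose the iterands. For $\beta\in Z$ we shall have a state $(w_\beta,c_\beta)$ in the extension by $\bP_\beta$ for which $h$ is $w_\beta$-solid. Given this state, let $\bQ_\beta$ be the disjoint sum of the forcings of Theorem \ref{onestep}, over all graphs $H$ on $\omega_1$ in that extension which have no clique of type $\nu$. Then $\bQ_\beta$ is proper. It adds a state $(w^+_\beta,c^+_\beta)\succeq(w_\beta,c_\beta)$ for which $h$ is $w^+_\beta$-solid.

At the extra stage, $w^+_0$ is constantly $1$ and $c^+_0$ is the identity. We always choose $\lhd$-least names, so the recursion is definable in $\mathfrak S$. The next lemma shows that it can be continued.

\begin{lemma}\label{limit}
Let $\alpha\in Z\cup\{\theta\}$ and suppose that the recursion has been carried out below $\alpha$. Then $\bP_\alpha$ is proper. If $\alpha<\theta$, then $\bP_\alpha$ forces that the states $(w^+_\beta,c^+_\beta)$ for $\beta<\alpha$ have an upper bound $(w_\alpha,c_\alpha)$, and that $h$ is $w_\alpha$-solid.
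\end{lemma}

\begin{proof}
Let $M^*\prec\HH(\chi)$ be countable and contain the construction, and put $M=M^*\cap\HH(\alpha)$. As part of the induction we prove that every condition $q$ with $M\in s_q$ is $M^*$-generic. By Fact \ref{basic}(2), this gives properness.

Given such a $q$, let $\beta=\max(M\cap\dom f_q)$. Let $\Gamma\ni q$ be generic, and let $\Gamma^+$ be the induced filter on $\bP_\beta*\dot\bQ_\beta$. By the induction hypothesis and the definition of a condition, $\pi_\beta(q)$ is $M^*$-generic. So $M^*[\Gamma^+]\cap V=M^*$. The set
\[
\mathcal C=\{r\in\bP_\alpha: s_q\cap M\subseteq s_r,\ \beta\in\dom f_r,\ \pi_\beta(r)\in\Gamma^+\}
\]
belongs to $M^*[\Gamma^+]$ and contains $q$. By Lemma \ref{amalgam}, every $r\in\mathcal C\cap M^*$ is compatible with $q$. If $q$ lies in a dense set $\mathcal D\in M^*$, then $\mathcal C\cap\mathcal D\cap M^*\ne\emptyset$ by elementarity. This proves the assertion about genericity.

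Now let $\alpha<\theta$. The states $(w^+_\beta,c^+_\beta)$ for $\beta<\alpha$ are $\preceq$-increasing. If $Z\cap\alpha$ is nonempty and has no largest element, its supremum is a strong limit cardinal below $\theta$, and so it is singular. By Fact \ref{basic}(1), the chain of states therefore always has a cofinal subset of size at most $\aleph_1$ in the extension. Claim \ref{bound} gives an upper bound $(w_\alpha,c_\alpha)$.

Suppose that $p$ forces some family to be a counterexample to $w_\alpha$-solidity. Take $M^*$ containing $p$ and the relevant names. Choose $q\le p$ with $M\in s_q$ which decides a tuple $g^*$ of the family above $\delta_M$, and a demand $D$ above $\delta_M$ that is met by no tuple of the family below $\delta_M$. Let $\beta$, $\Gamma$, $\Gamma^+$ and $\mathcal C$ be as above. The countable set $\{y:w^+_\beta(y)>w_\alpha(y)\}$ belongs to $M^*[\Gamma]$, so it is below $\delta_M$. Hence $D$ is also a demand for $w^+_\beta\circ g^*$.

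In $V[\Gamma^+]$, consider the tuples $g$ with $w^+_\beta\circ g=w^+_\beta\circ g^*$ which some $r\in\mathcal C$ forces to be in the family. This set belongs to $M^*[\Gamma^+]$ and contains $g^*$. So it includes a $w^+_\beta$-family which belongs to $M^*[\Gamma^+]$. Since $h$ is $w^+_\beta$-solid in $V[\Gamma^+]$, some member $g$ of that family lies below $\delta_M$ and meets $D$. By elementarity, a witness $r\in\mathcal C$ for $g$ can be found in $M^*$. It is compatible with $q$, a contradiction.
\end{proof}

\section{Conclusion}

The preceding sections combine to give the main theorem.

\begin{theorem}\label{main}
Assume that there is an inaccessible cardinal, and let $\nu=\omega^{\omega^\zeta}$ with $1\le\zeta<\omega_1$. Then there is a proper forcing extension in which
\[
\omega_1\to(\omega_1,\nu)^2\qquad\text{and}\qquad\omega_1\not\to(\omega_1,\nu+2)^2.
\]
\end{theorem}

\begin{proof}
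Add $h$ by Lemma \ref{ground} and then force with $\bP_\theta$, which is proper by Lemma \ref{limit}.

By Claim \ref{nocliques}, $G_h$ has no clique of type $\nu+2$. By Fact \ref{basic}(3), any uncountable subset of $\omega_1$ lies in the extension by some $\bP_\beta$ with $\beta\in Z$. There $h$ is $w_\beta$-solid, so by Observation \ref{noindep} the set is not $G_h$-independent. Thus $\PR(\nu+2)$ fails.

Suppose that $q$ forces $\dot H$ to be a graph on $\omega_1$ with no clique of type $\nu$. Extending $q$, we may assume that for some $\beta\in Z$ we have $q\in\bP_\beta$ and that $\dot H$ is a $\bP_\beta$-name. The graph has no such clique in the extension by $\bP_\beta$ either. Add the node $\HH(\beta)$ to $s_q$, and put at coordinate $\beta$ a condition in the summand of $\dot\bQ_\beta$ which belongs to $\dot H$. The resulting extension of $q$ forces that $\dot H$ has an uncountable independent set. Thus $\PR(\nu)$ holds.
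\end{proof}

\begin{corollary}\label{strict}
Assume that there is an inaccessible cardinal.
\begin{enumerate}
\item For every countable $\alpha$ there is a proper forcing extension in which $\PR(\alpha)$ holds and $\PR(\beta)$ fails for some countable $\beta$.
\item For $1\le\zeta<\zeta'<\omega_1$ there is a proper forcing extension in which $\PR(\omega^{\omega^\zeta})$ holds and $\PR(\omega^{\omega^{\zeta'}})$ fails.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Theorem \ref{main} with $\nu\ge\alpha$. For (2), apply it with $\nu=\omega^{\omega^\zeta}$ and note that $\nu+2<\omega^{\omega^{\zeta'}}$.
\end{proof}

\begin{remark}
We have not determined whether $\PR(\nu+1)$ holds in the model of Theorem \ref{main}, so the least ordinal at which the relation fails there is $\nu+1$ or $\nu+2$. The inaccessible cardinal is used only for the iteration in \S\ref{iteration}, and we do not know whether it is necessary.
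\end{remark}

\end{document}
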